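\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\def\D{{\rm D}}
\def\ii{{\rm i}}
\def\e{{\rm e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Linear superposition and the rational solutions\\ of the Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rogue waves of the Boussinesq equation are generated by polynomial solutions of a bilinear equation. Clarkson and Dowie found, up to fifth order, two-parameter families of these polynomials which are linear combinations of four solutions, and conjectured that this structure persists. We prove the conjecture at every order, and extend it to arbitrary values of the other parameters of the rogue wave. We also prove a converse. All pairs of polynomial solutions whose sum is a solution are determined, the four-term formula is shown to be the only one of its kind, and there is no analogue with eight or more terms. Further we obtain a recurrence relation linking three consecutive orders. The four-term formula and the recurrence relation also hold for a family of solutions of the Kadomtsev-Petviashvili I (KPI) equation which contains the Boussinesq and nonlinear Schr\"odinger (NLS) rogue waves of all orders.
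\end{abstract}

\section{Introduction}
Rogue waves are large, short-lived disturbances which have been observed in the ocean and in optical fibres \cite{KPS,Solli}. They are usually modelled by rational solutions of the focusing NLS equation
\begin{equation}\label{nls}
\ii\psi_t+\psi_{xx}+\tfrac12|\psi|^2\psi=0.
\end{equation}
The Boussinesq equation
\begin{equation}\label{bq}
u_{tt}+u_{xx}-(u^2)_{xx}-\tfrac13u_{xxxx}=0
\end{equation}
has solutions of the same kind. They have the form $u=2(\ln F)_{xx}$, where $F$ is a polynomial satisfying
\begin{equation}\label{bil}
\big(\D_t^2+\D_x^2-\tfrac13\D_x^4\big)F\cdot F=0,
\end{equation}
and $\D_x$, $\D_t$ are Hirota's operators \cite{Hirota}.

Using undetermined coefficients, Clarkson and Dowie \cite{CD} computed solutions $F_n$ of \eqref{bil} which have degree $n(n+1)$ and are even in $x$ and $t$; the first few appear in \cite{AS,PS}. They also found even polynomials $P_n$ and $Q_n$ such that
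\begin{equation}\label{CD}
F_{n+1}+2\alpha tP_n+2\beta xQ_n+(\alpha^2+\beta^2)F_{n-1}
\end{equation}
satisfies \eqref{bil} for all $\alpha$ and $\beta$. This is stated for every $n$ in \cite[Theorem 3.1]{CD}, and the supporting calculation covers $n\le4$. They conjectured that two complex combinations of $P_n$ and $Q_n$ also satisfy \eqref{bil} \cite[Conjecture 3.3]{CD}. Then \eqref{CD} would be a linear combination of four solutions of a nonlinear equation.

Subsequently Yang and Yang \cite{YY} expressed rogue waves of order $n$, with $2n-2$ real parameters besides translations, as Gram determinants, and listed the parameter values giving $F_n$ for $n\le4$. An earlier construction is due to Galkin, Pelinovsky and Stepanyants \cite{GPS}. Liu, Wei and Yang \cite{LWY} proved that every smooth, real, algebraically decaying solution of \eqref{bq} comes from a polynomial of degree $n(n+1)$, and that the even one is unique for $n\le24$. For the NLS equation, Conte \cite{Conte} recently used the bilinear dependence of rogue waves on their last two parameters to obtain a recurrence relation. To our knowledge the conjecture has remained open, as has the question of which other linear superpositions \eqref{bil} admits.

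In \S\ref{sec2}, we define polynomials $F_{m,n}$ by a determinant in which the four-term structure is visible, and derive a recurrence relation for them. In \S\ref{sec3}, we prove \eqref{CD} and the conjecture for all $n$, with $F_{n+1}$ replaced by a rogue-wave polynomial with arbitrary parameters (Theorem \ref{thm:four}). We then classify all pairs of polynomial solutions whose sum is a solution, and show that the four-term formula is unique and maximal (Theorem \ref{thm:class}). In \S\ref{sec4}, we extend the structure to the KPI equation. In \S\ref{sec5} we make some concluding remarks.

\section{Special polynomials}\label{sec2}
\subsection{Definition and basic properties}
Fix a convergent power series with real coefficients
\[\kappa(z)=\tfrac12+z+\mu z^2+\kappa_3z^3+\cdots,\]
and set $k_+(z)=\kappa(z)$ and $k_-(z)=-\kappa(-z)$. Signs $\sigma,\rho$ are identified with $\pm1$. Let
\[\Omega(k)=kx+\ii k^2t-\lambda(k)\tau,\qquad\lambda(k)=4k^3-3k,\qquad\zeta=x+\ii t,\qquad\bar\zeta=x-\ii t.\]
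Given complex sequences $a=(a_1,a_2,\ldots)$ and $b=(b_1,b_2,\ldots)$, define the formal series $A_+(z)=\sum a_jz^{2j-1}$, $A_-(z)=\sum b_jz^{2j-1}$ and
\begin{align*}
E_\sigma(z)&=\Omega(k_\sigma(z))-\Omega(\tfrac12\sigma)+A_\sigma(z),\\
K^{\sigma\rho}(z,w)&=\frac{\sqrt{k_\sigma'(z)k_\rho'(w)}}{k_\sigma(z)-k_\rho(w)}\,\e^{E_\sigma(z)-E_\rho(w)}-\frac{\delta_{\sigma\rho}}{z-w},
\end{align*}
where the square root equals $1$ at the origin. For $\sigma=\rho$ the poles on $z=w$ cancel, so each $K^{\sigma\rho}$ is a power series.

Let $I_m$ be the set of non-negative integers among $m-1,m-3,\ldots$, so that $I_0=I_{-1}=\emptyset$. Let $M_{m,n}$ be the matrix with rows and columns labelled by $(+,i)$, $i\in I_m$, and $(-,i)$, $i\in I_n$, whose entry in row $(\sigma,i)$ and column $(\rho,j)$ is the coefficient $[z^iw^j]K^{\sigma\rho}$. We define
\begin{equation}\label{Fmn}
\Delta_{m,n}=\det M_{m,n},\qquad F_{m,n}(x,t,\tau;a,b)=\frac{\Delta_{m,n}}{c_mc_n},
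\end{equation}
where an empty determinant is $1$ and
\[c_{-1}=c_0=1,\qquad c_m=\frac{(-1)^{m-1}c_{m-2}}{(2m-1)!!\,(2m-3)!!},\qquad\text{so that}\quad|c_m|=\prod_{j=1}^m\frac1{(2j-1)!!}.\]
This is a Giambelli-type formula, suggested by the Grassmannian description of tau functions \cite{SW}. The index sets, and the linearity in the last parameter, are familiar from the Adler-Moser polynomials \cite{AM}.

\begin{lemma}\label{lem:basic}
The polynomials $F_{m,n}$ have the following properties.
\begin{enumerate}
\item[(a)] The part of highest degree in $x$ and $t$ is $\zeta^{m(m+1)/2}\,\bar\zeta^{\,n(n+1)/2}$.
\item[(b)] If $m\ge2$, then changing $a_{m-1}$ changes $F_{m,n}$ by a polynomial of degree exactly $2+\deg F_{m-2,n}$ in $x$ and $t$.
\item[(c)] Only $a_1,\ldots,a_m$ and $b_1,\ldots,b_n$ occur in $F_{m,n}$. Adding $p_1c_m/c_{m-2}$ to $a_m$ and $p_2c_n/c_{n-2}$ to $b_n$ turns $F_{m,n}$ into
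\begin{equation}\label{four}
F_{m,n}+p_1F_{m-2,n}+p_2F_{m,n-2}+p_1p_2F_{m-2,n-2},
\end{equation}
where $p_1=0$ if $m=0$ and $p_2=0$ if $n=0$.
\item[(d)] $F_{m,n}$ has real coefficients as a polynomial in $x,\ii t,\tau,a,b$, and
\begin{align*}
F_{m,n}(-x,-t,-\tau;-a,-b)&=(-1)^{|I_m|+|I_n|}F_{m,n}(x,t,\tau;a,b),\\
F_{m,n}(x,-t,\tau;a,b)&=F_{n,m}(x,t,\tau;b,a).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give $x,t$ weight $1$, give $a_j,b_j$ weight $2j-1$, and give $\tau$ weight $0$. The $(i,j)$ entry of an off-diagonal block has weight at most $i+j$. That of the $++$ block has weight $i+j+1$, with top part
\begin{equation}\label{top}
[z^iw^j]\,\frac{\e^{\zeta(z-w)+A_+(z)-A_+(w)}-1}{z-w}.
\end{equation}
The same holds for the $--$ block with $\bar\zeta$ and $A_-$. Hence the top part of $\Delta_{m,n}$ is a product of two determinants. At $a=0$, \eqref{top} equals $(-1)^j\zeta^{i+j+1}/\{i!\,j!\,(i+j+1)\}$, and by Cauchy's formula the determinant over $I_m$ is $c_m\zeta^{m(m+1)/2}$.

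(b) By the weights, it suffices to show that the determinant of \eqref{top} has non-zero derivative with respect to $a_{m-1}$ at $a=0$. The derivatives of the entries are the coefficients of $\e^{\zeta(z-w)}(z^{2m-3}-w^{2m-3})/(z-w)$. For $m=2$ the only entry has derivative $-\zeta^2$. For $m\ge3$ the entries $(m-1,m-3)$ and $(m-3,m-1)$ have derivative $1$, and the others have derivative $0$. We obtain twice a cofactor of a symmetric, rescaled Cauchy matrix, which is non-zero.

(c) Adding $p$ to $a_l$ changes $K^{++}$ by $p(z^{2l-1}-w^{2l-1})/(z-w)$ plus terms of order at least $2l-1$. It changes $K^{+-}$ by a multiple of $z^{2l-1}$ and $K^{-+}$ by a multiple of $w^{2l-1}$. So $M_{m,n}$ is unchanged if $l>m$, whilst for $l=m$ the only effect is to add $p$ to the diagonal entry labelled $(+,m-1)$. Deleting that row and column leaves $M_{m-2,n}$. The argument for $b_l$ is the same, and expanding the determinant gives \eqref{four}.

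(d) The first statement is clear. Reversing the signs of $x,t,\tau,a,b$ sends $K^{\sigma\rho}(z,w)$ to $-K^{\rho\sigma}(w,z)$, and so $M_{m,n}$ to $-M_{m,n}^T$. Reversing $t$ and interchanging $a$ and $b$ sends $E_\sigma(z)$ to $-E_{-\sigma}(-z)$, and so $K^{\sigma\rho}(z,w)$ to $K^{-\rho,-\sigma}(-w,-z)$. The resulting factors $(-1)^{i+j}$ cancel in the determinant.
\end{proof}

\begin{lemma}\label{lem:kp}
Each $F_{m,n}$ satisfies
\begin{equation}\label{kpbil}
\big(\D_x^4-3\D_x^2-3\D_t^2+\D_x\D_\tau\big)F\cdot F=0.
\end{equation}
\end{lemma}

\begin{proof}
We use the standard theorem on Gram determinants \cite[Chapter 3]{Hirota}. Write $\partial=\partial_{x_1}$ and suppose that, for $l=1,2,3$,
\[\partial_{x_l}f_i=\partial^lf_i,\qquad\partial_{x_l}g_j=-(-\partial)^lg_j,\qquad\partial_{x_l}m_{ij}=\sum_{r+s=l-1}(\partial^rf_i)\big((-\partial)^sg_j\big).\]
Then $F=\det(m_{ij})$ satisfies $(\D_{x_1}^4-4\D_{x_1}\D_{x_3}+3\D_{x_2}^2)F\cdot F=0$.

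With $x_1=x+3\tau$, $x_2=\ii t$ and $x_3=-4\tau$, this equation is \eqref{kpbil}, and $\Omega=kx_1+k^2x_2+k^3x_3$. Multiply the $\sigma\rho$ block of $M_{m,n}$ by $\e^{\Omega(\sigma/2)-\Omega(\rho/2)}$, which preserves the determinant. The hypotheses then hold with
\[f_{\sigma,i}=[z^i]\sqrt{k_\sigma'}\,\e^{\Omega(k_\sigma)+A_\sigma},\qquad g_{\rho,j}=[w^j]\sqrt{k_\rho'}\,\e^{-\Omega(k_\rho)-A_\rho}.\qedhere\]
\end{proof}

\subsection{A recurrence relation}
For real $x,t,\tau$, write
\[F_n(a)=F_{n,n}(x,t,\tau;a,\bar a),\qquad\Theta_n(a)=F_{n+1,n-1}(x,t,\tau;a,\bar a).\]
By Lemma \ref{lem:basic}(d), $F_n(a)$ is real and $\overline{\Theta_n(a)}=F_{n-1,n+1}(x,t,\tau;a,\bar a)$. Let $B(k)=(2k-1)/(2k+1)$, and define the real sequence $\omega=(\omega_1,\omega_2,\ldots)$ by
\[\ln\frac{B(\kappa(z))}{z}=\omega(z)+\varepsilon(z),\qquad\omega(z)=\sum_{j\ge1}\omega_jz^{2j-1},\qquad\varepsilon\text{ even}.\]
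Then $\varepsilon(0)=0$ and $\omega_1=\mu-1$.

\begin{theorem}\label{thm:rec}
For $n\ge0$,
\begin{equation}\label{rec}
F_{n+1}(a)F_{n-1}(a)=|\Theta_n(a)|^2+(2n+1)^2F_n(a+\omega)F_n(a-\omega).
\end{equation}
Consequently $F_n(a)>0$ for all $a$ and all real $x,t,\tau$.
\end{theorem}

The proof uses other minors of the array $[z^iw^j]K^{\sigma\rho}$. Denote the minor with rows $(\sigma,i)$, $i\in I^\sigma$, and columns $(\sigma,j)$, $j\in J^\sigma$, by $\Delta[S^+,S^-]$, where
\[S^\sigma=(\mathbb Z_{\ge0}\setminus J^\sigma)\cup\{-1-i:i\in I^\sigma\}.\]
Thus $\Delta_{m,n}=\Delta[S_m,S_n]$, with $S_m=\{-m,-m+2,\ldots,m-2\}\cup\{m,m+1,\ldots\}$.

\begin{lemma}\label{lem:shift}
If $S^\sigma+2\subset S^\sigma$ for both signs, then
\[\Delta[S^+-1,S^-+1](a,b)=\pm\Delta[S^+,S^-](a+\omega,b+\omega),\]
with a sign independent of $x,t,\tau,a,b$.
\end{lemma}

\begin{proof}
Take $N_\pm$ large, and consider the space of rational functions with basis
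\begin{equation}\label{basis}
k^l(k-\tfrac12)^{-N_+}(k+\tfrac12)^{-N_-},\qquad0\le l<N_++N_-.
\end{equation}
On it define the functionals
\[\ell_{\sigma,j}(R)=\operatorname*{Res}_{z=0}\,z^j\sqrt{k_\sigma'(z)}\,\e^{E_\sigma(z)}R(k_\sigma(z)),\]
which vanish for $j\ge N_\sigma$. There are $N_++N_-$ of them with $j\in S^\sigma$ and $j<N_\sigma$. We claim that their determinant on the basis \eqref{basis} is $\pm\Delta[S^+,S^-]$.

The change from \eqref{basis} to the partial fractions $(k-\frac12\rho)^{-l-1}$, $0\le l<N_\rho$, has determinant $\pm1$, since the two poles are at distance $1$. A further unitriangular change gives the basis
\[R_{\rho,l}(k)=[w^l]\,\frac{\sqrt{k_\rho'(w)}\,\e^{-E_\rho(w)}}{k-k_\rho(w)}.\]
Expanding $1/(z-w)$ in powers of $w/z$, we find that $\ell_{\sigma,j}(R_{\rho,l})$ equals $\delta_{\sigma\rho}\delta_{jl}$ for $j\ge0$, and $[z^{-1-j}w^l]K^{\sigma\rho}$ for $j<0$. This proves the claim.

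Multiplication by $B(k)$ takes \eqref{basis} to the corresponding basis for $(N_+-1,N_-+1)$. So $\Delta[S^+-1,S^-+1]$ is, up to sign, the determinant on \eqref{basis} of the functionals $R\mapsto\ell_{\sigma,j-\sigma}(BR)$, with $j\in S^\sigma$ and $j<N_\sigma$. Now
\[z^{-\sigma}B(k_\sigma(z))=\sigma\,\e^{\omega(z)+\sigma\varepsilon(z)}.\]
The factor $\e^{\omega(z)}$ adds $\omega$ to $a$ and to $b$. The even factor $\e^{\sigma\varepsilon(z)}$ acts by unitriangular row operations, because $S^\sigma+2\subset S^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Order the labels of $M_{n+1,n+1}$ so that $(+,n)$ and $(-,n)$ come first. The Desnanot-Jacobi identity gives
\[\Delta_{n+1,n+1}\Delta_{n-1,n-1}=\Delta_{n+1,n-1}\Delta_{n-1,n+1}-XY,\]
where the minor $X$ omits row $(-,n)$ and column $(+,n)$, and $Y$ omits row $(+,n)$ and column $(-,n)$. Since $X=\pm\Delta[S_n-1,S_n+1]$, Lemma \ref{lem:shift} gives $X=\epsilon\Delta_{n,n}(a+\omega,b+\omega)$, with $\epsilon=\pm1$.

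Reversing the signs of $x,t,\tau,a,b$ sends the matrix to minus its transpose, and so sends $X$, which has odd size, to $-Y$. By Lemma \ref{lem:basic}(d), $Y=-\epsilon\Delta_{n,n}(a-\omega,b-\omega)$. As $c_n^2=(2n+1)|c_{n+1}c_{n-1}|$, we obtain \eqref{rec}. Positivity follows by induction from $F_{-1}=F_0=1$.
\end{proof}

For example, $F_1(a)=|\zeta+a_1|^2+1$. At $a=0$ we have
\[[zw]K^{++}=[z^3]E_+-\tfrac13\zeta^3-(\kappa_3-\mu^2)\zeta,\qquad[z^3]E_+=\kappa_3\zeta+2\mu(\ii t-6\tau)-4\tau.\]
So for $a_1=0$ and $a_2=-\frac13(\beta+\ii\alpha)$, equation \eqref{rec} gives
\begin{align}
F_2(a)={}&\big|\zeta^3-3\mu^2\zeta-6\ii\mu t+12(3\mu+1)\tau+\beta+\ii\alpha\big|^2\nonumber\\
&+9\big\{(x+1-\mu)^2+t^2+1\big\}\big\{(x-1+\mu)^2+t^2+1\big\}.\label{F2}
\end{align}

\section{The Boussinesq equation}\label{sec3}
\subsection{Generalised rational solutions of arbitrary order}
As in \cite{YY}, we use a coordinate in which $\lambda$ is even. Throughout this section $\kappa$ is the series defined by
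\begin{equation}\label{kbq}
\lambda(\kappa(z))=6z^2-1,\qquad\kappa(z)=\kappa^{\rm bq}(z)=\tfrac12+z-\tfrac13z^2+\tfrac5{18}z^3+\cdots.
\end{equation}

\begin{theorem}\label{thm:four}
Every $F_{m,n}$ is independent of $\tau$ and satisfies \eqref{bil}. For all $n\ge1$, all $a$ and all real $\alpha,\beta$, the polynomial
\begin{equation}\label{gen}
F_{n+1}(a)+(\beta-\ii\alpha)\Theta_n(a)+(\beta+\ii\alpha)\overline{\Theta_n(a)}+(\alpha^2+\beta^2)F_{n-1}(a)
\end{equation}
is a positive solution of \eqref{bil}, and its four constituents are linearly independent solutions.

When $a=0$, the polynomials $F_n$ are even in $x$ and $t$, and
\[\Theta_n=xQ_n+\ii tP_n,\]
with $P_n,Q_n$ real polynomials of degree $\frac12n(n+1)$ in $x^2$ and $t^2$. Then \eqref{gen} is \eqref{CD}.
\end{theorem}

\begin{proof}
By \eqref{kbq}, $\partial_\tau E_\sigma=-6\sigma z^2$, and so
\[\partial_\tau K^{\sigma\rho}=-6(\sigma z^2-\rho w^2)K^{\sigma\rho}-6\sigma\delta_{\sigma\rho}(z+w).\]
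The last term does not contribute to $M=M_{m,n}$, because $i+j$ is even in the diagonal blocks. Hence $\partial_\tau M=JM-MJ^T$, where $J$ has the entry $-6\sigma$ in row $(\sigma,i)$ and column $(\sigma,i-2)$, and zeros elsewhere. Since $J$ has zero trace, $\partial_\tau\det M=0$, and \eqref{kpbil} reduces to \eqref{bil}.

By \eqref{four} with $p_1=\bar p_2=\beta+\ii\alpha$, the polynomial \eqref{gen} is $F_{n+1}(a)$ with $a_{n+1}$ changed. So it is a solution, and it is positive by Theorem \ref{thm:rec}. Linear independence follows from Lemma \ref{lem:basic}(a).

At $a=0$, Lemma \ref{lem:basic}(d) shows that $F_n$ is even in each variable. It also shows that $\Theta_n$ changes sign under $(x,t)\mapsto(-x,-t)$ and is conjugated under $t\mapsto-t$. This gives the stated form, and the degrees follow from the leading part $(x^2+t^2)^{n(n-1)/2}\zeta^{2n+1}$ of $\Theta_n$.
\end{proof}

\begin{remark}
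Thus $xQ_n\pm\ii tP_n$ satisfy \eqref{bil}, which is the conjecture of \cite{CD}. It is printed there with $P_n$ and $Q_n$ interchanged, a misprint which is apparent on comparison with \eqref{CD}. Corollary \ref{cor:unique} below shows that our polynomials are those defined in \cite{CD}. For instance \eqref{F2}, with $\mu=-\frac13$, gives $P_1=3x^2-t^2+\frac53$, $Q_1=x^2-3t^2-\frac13$ and
\[F_2=x^2Q_1^2+t^2P_1^2+9F_1(x+\tfrac43,t)F_1(x-\tfrac43,t).\]
\end{remark}

\subsection{Classification of linear superpositions}
From now on in this section, a \emph{solution} is a polynomial in $x$ and $t$, with complex coefficients, which satisfies \eqref{bil}. A \emph{pencil} is a two-dimensional vector space of solutions. Since \eqref{bil} is quadratic, linearly independent $F$ and $G$ span a pencil $\langle F,G\rangle$ if and only if $F$, $G$ and $F+G$ are solutions.

\begin{theorem}\label{thm:class}
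\begin{enumerate}
\item[(a)] The pencils are precisely
\begin{equation}\label{list}
\langle F_{m,n},F_{m-2,n}\rangle\quad(m\ge1,\ n\ge0),\qquad\langle F_{m,n},F_{m,n-2}\rangle\quad(m\ge0,\ n\ge1),
\end{equation}
where both polynomials have the same, arbitrary, parameters $a,b$. There is no three-dimensional vector space of solutions.
\item[(b)] Suppose that
\[\Phi(p)=\sum_{J\subset\{1,\ldots,N\}}G_J\prod_{j\in J}p_j\]
is a solution for all $p\in\mathbb C^N$, where the $2^N$ polynomials $G_J$ are linearly independent. Then $N\le2$. If $N=2$, then the $G_J$ span the same space as $F_{m,n}$, $F_{m-2,n}$, $F_{m,n-2}$ and $F_{m-2,n-2}$, for some $m,n\ge1$ and some $a,b$.
\item[(c)] For $m,n\ge1$, the polynomial $\gamma_0F_{m,n}+\gamma_1F_{m-2,n}+\gamma_2F_{m,n-2}+\gamma_3F_{m-2,n-2}$ is a solution if and only if $\gamma_0\gamma_3=\gamma_1\gamma_2$.
\end{enumerate}
\end{theorem}

We prove this through three lemmas. Put $y=\ii t$, so that \eqref{bil} becomes $(\D_x^4-3\D_x^2+3\D_y^2)F\cdot F=0$. Degrees are now taken in $x$.

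Let $F\ne0$ be a solution. Its leading coefficient $c(y)$ satisfies $cc''=(c')^2$, and so is constant. Hence $u=2(\ln F)_{xx}$ and $v=2(\ln F)_{xy}$ have expansions in powers of $1/x$ whose coefficients are polynomials in $y$. Both are $O(x^{-2})$, and we define $T_\pm(y)$ by
\[u+\sigma v=-4T_\sigma x^{-2}+O(x^{-3}),\qquad\text{so that}\quad T_++T_-=\deg F.\]
The Lax operator
\[L_\sigma=4\partial_x^3+(6u-3)\partial_x+3u_x+3v+\sigma\]
satisfies
\begin{equation}\label{ind}
L_\sigma\big(\e^{\sigma x/2}x^\nu\big)=6\sigma\e^{\sigma x/2}\big\{[\nu(\nu-1)-2T_\sigma]x^{\nu-2}+O(x^{\nu-3})\big\}.
\end{equation}
So if a series $\e^{\sigma x/2}x^\nu(1+O(1/x))$ lies in the kernel of $L_\sigma$, then $\nu(\nu-1)=2T_\sigma$. The two roots of this equation have sum $1$.

The first lemma attaches such a series to each pencil containing $F$. It starts from the singular manifold equations of Weiss \cite{Weiss}. For the related squared eigenfunction potentials of the KP hierarchy, see \cite{HvdL}.

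\begin{lemma}\label{lem:psi}
Let $\langle F,G\rangle$ be a pencil. Subtracting a multiple of $F$ from $G$ if necessary, assume that $r=\deg G-\deg F\ne0$, and let $\phi=G/F$. Then $\phi_y/\phi_x\to\sigma=\pm1$ as $x\to\infty$. Further, the series
\[\psi=\exp\int\frac{\phi_{xx}+\phi_y}{2\phi_x}\,{\rm d}x=\e^{\sigma x/2}x^{(r-1)/2}\big(1+O(1/x)\big)\]
satisfies $L_\sigma\psi=0$, and the pencil is determined by $F$ and $\psi|_{y=0}$.
\end{lemma}

\begin{proof}
Since $F$ is a solution, the conditions that $G$ and $F+G$ be solutions are equivalent to
\begin{align}
\phi_{xxxx}+(6u-3)\phi_{xx}+3\phi_{yy}&=0,\label{lin}\\
4\phi_x\phi_{xxx}-3\phi_{xx}^2+3\phi_y^2+(6u-3)\phi_x^2&=0.\nonumber
\end{align}
Let $s=\phi_{xx}/\phi_x$ and $d=\phi_y/\phi_x$, so that $s_y=(d_x+sd)_x$ identically. The two conditions become
\begin{align}
4s_x+s^2+3d^2+6u-3&=0,\label{sd1}\\
3d_y+s_{xx}-ss_x+3dd_x&=0.\label{sd2}
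\end{align}
Both $s$ and $d$ are Laurent series in $1/x$ with coefficients polynomial in $y$. As $s=(r-1)/x+O(x^{-2})$, equation \eqref{sd1} gives $d=\sigma+O(x^{-2})$ with $\sigma=\pm1$. This yields the form of $\psi$.

Differentiating \eqref{sd1} with respect to $y$, and using $u_y=v_x$ and \eqref{sd2}, gives $\Lambda_x=0$, where
\[\Lambda=3v+2d_{xx}+3sd_x+s_xd+s^2d-d^3.\]
Letting $x\to\infty$ shows that $\Lambda=-\sigma$. With $f=\psi_x/\psi=\frac12(s+d)$, and $u$ eliminated by \eqref{sd1},
\[\psi^{-1}L_\sigma\psi=4(f_{xx}+3ff_x+f^3)+(6u-3)f+3u_x+3v+\sigma=\Lambda+\sigma=0.\]

Finally set $y=0$ and $g=\frac12(s-d)$. Equation \eqref{sd1} reads
\begin{equation}\label{fg}
4(f_x+g_x+f^2-fg+g^2)+6u-3=0.
\end{equation}
If two pencils give $(f,g)$ and $(f,\tilde g)$, then $(g-\tilde g)_x+(g+\tilde g-f)(g-\tilde g)=0$. Since $g+\tilde g-f\to-\frac32\sigma$, comparison of leading terms forces $g=\tilde g$. So $f$ determines $s$ and $d$ at $y=0$, and hence $\phi$ and $\phi_y$ there, up to a change $\phi\mapsto\gamma\phi+\gamma'$. Equation \eqref{lin} then determines all higher $y$-derivatives.
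\end{proof}

The ratio $\phi_y/\phi_x$ does not depend on the basis of the pencil, and we call $\sigma$ its \emph{type}. The reflection $t\mapsto-t$ interchanges the types. By Lemma \ref{lem:basic}(a), the two families in \eqref{list} have types $+$ and $-$, respectively.

We say that a pencil \emph{descends from} $F$ if it contains $F$ and a non-zero polynomial of lower degree. Then $(r-1)/2<0$ is the smaller root of $\nu(\nu-1)=2T_\sigma$. The series $\psi$ is therefore unique, since the difference of two such series would have a still smaller exponent. Hence
\begin{equation}\label{one}
\text{\emph{at most one pencil of each type descends from a given solution.}}
\end{equation}

\begin{lemma}\label{lem:closed}
Every pencil containing one of the polynomials $F_{m,n}$ is in the list \eqref{list}.
\end{lemma}

\begin{proof}
We may assume that $m,n\ge0$ and, by symmetry, that the type is $+$. Lemma \ref{lem:basic}(a) gives $T_+=\frac12m(m+1)$, so the exponent $\nu=(r-1)/2$ is $-m$ or $m+1$.

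If $\nu=-m$, then $\psi$ is unique, and so is the pencil. It is $\langle F_{m,n},F_{m-2,n}\rangle$ if $m\ge1$, and $\langle F_{1,n},F_{0,n}\rangle=\langle F_{1,n},F_{-1,n}\rangle$ if $m=0$.

If $\nu=m+1$, then by \eqref{ind} the series $\psi|_{y=0}$, and hence the pencil, is determined by the coefficient $\gamma$ of $\e^{x/2}x^{-m}$. The pencils $\langle F_{m+2,n},F_{m,n}\rangle$ have this exponent, and they involve the parameter $a_{m+1}$, which does not occur in $F_{m,n}$. For these pencils $\gamma$ is a polynomial in $a_{m+1}$. By Lemma \ref{lem:basic}(b), different values of $a_{m+1}$ give different pencils. So this polynomial is non-constant, and takes every complex value.
\end{proof}

The third lemma uses Halphen's theorem, see \cite{GUW}. It states that if a monic linear differential operator has rational coefficients bounded at infinity, and all solutions of the homogeneous equation are meromorphic in $\mathbb C$, then there is a basis of solutions $\e^{k_jx}R_j(x)$ with each $R_j$ rational.

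\begin{lemma}\label{lem:descent}
If $F$ is a non-constant solution, then some pencil descends from $F$.
\end{lemma}

\begin{proof}
Equation \eqref{bil} can be written as
\[u_{xx}+3u^2-3u+6(\ln F)_{yy}=0.\]
At a zero $x=q(y)$ of constant multiplicity $l$, the most singular terms give $l^2=l$. So the zeros are simple except for finitely many $y$, which we exclude. With $X=x-q$ and $\dot q={\rm d}q/{\rm d}y$, write
\[u=-2X^{-2}+u_0+u_1X+u_2X^2+\cdots,\qquad v=2\dot qX^{-2}+v_0+v_1X+\cdots.\]
The equation gives $2u_0=1-\dot q^2$ and $\ddot q=-2u_1$, and then $u_y=v_x$ gives $v_1=\dot qu_1$. Therefore, with $C=3u_1+3v_0+\sigma$,
\begin{align*}
L_\sigma X^j={}&4(j+1)(j-1)(j-3)X^{j-3}+6\dot qX^{j-2}-3j\dot q^2X^{j-1}\\
&+(6ju_1+C)X^j+\{6(j+1)u_2+3\dot qu_1\}X^{j+1}+\cdots.
\end{align*}
For $\psi=\sum_{j\ge-1}\psi_jX^j$, the coefficients of $X^{-3}$ and $X^{-1}$ in $L_\sigma\psi=0$ give
\begin{equation}\label{frob}
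\psi_0=-\tfrac12\dot q\psi_{-1},\qquad\psi_2=\tfrac12\dot q\psi_1+\tfrac1{12}(C-6u_1)\psi_{-1}.
\end{equation}
The coefficients of $X^{-2}$ and $X^0$ then vanish identically. So $\psi_{-1}$, $\psi_1$ and $\psi_3$ are free, and every function in the kernel of $L_\sigma$ is meromorphic, with at most simple poles at the zeros of $F$.

Halphen's theorem now applies. The $k_j$ are roots of $4k^3-3k+\sigma=(k+\sigma)(2k-\sigma)^2$, and their sum is zero because the Wronskian is constant. Hence two of them equal $\frac12\sigma$. By \eqref{ind}, both roots of $\nu(\nu-1)=2T_\sigma$ are degrees of rational functions $R$ with $L_\sigma(\e^{\sigma x/2}R)=0$, and so are integers. It follows that $T_\pm$ are constants. Since their sum is positive, we can choose $\sigma$ so that $T_\sigma=\frac12m(m+1)$ with $m\ge1$.

By \eqref{ind} there is a unique series $h=x^{-m}(1+O(1/x))$ such that $\psi=\e^{\sigma x/2+y/4}h$ satisfies $L_\sigma\psi=0$, and its coefficients are polynomials in $y$. We have shown that $h$ is rational in $x$ for all but finitely many $y$. The operator $\partial_y-\partial_x^2-u$ commutes with $L_\sigma$, because $u_y=v_x$ and $3v_y+u_{xxx}+(6u-3)u_x=0$; this is the Lax pair of \cite{Zak}. It maps $\psi$ to a series with exponent less than $-m$, which must vanish. So $\psi_y=\psi_{xx}+u\psi$.

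The same argument, applied to $F(x,-y)$ and $-\sigma$, gives $\chi=\e^{-\sigma x/2-y/4}x^{-m}(1+O(1/x))$ such that
\[4\chi_{xxx}+(6u-3)\chi_x+(3u_x-3v-\sigma)\chi=0,\qquad-\chi_y=\chi_{xx}+u\chi,\]
with $\chi_0=\frac12\dot q\chi_{-1}$ at each zero of $F$. By \eqref{frob}, the rational function $\psi\chi$ has no residues. Therefore
\[\phi=-\int_x^\infty\psi\chi\,{\rm d}x\]
is rational in $x$, with at most simple poles at the zeros of $F$. The expansion of $G=F\phi$ at $x=\infty$ thus has no negative powers, and its coefficients are polynomials in $y$. So $G$ is a polynomial, of degree $\deg F-2m+1$.

From $(\psi\chi)_y=(\psi_x\chi-\psi\chi_x)_x$ we obtain $\phi_y=\psi_x\chi-\psi\chi_x$. Hence $s=f+g$ and $d=f-g$, with $f=\psi_x/\psi$ and $g=\chi_x/\chi$. The expression
\[4(\psi_{xx}\chi-\psi_x\chi_x+\psi\chi_{xx})+(6u-3)\psi\chi\]
has zero $x$-derivative and vanishes at infinity. This gives \eqref{fg}, which is \eqref{sd1}. The evolution equations for $\psi$ and $\chi$ give $d_y=s_{xx}+ss_x+dd_x+2u_x$, which becomes \eqref{sd2} when $u$ is eliminated. So $\langle F,G\rangle$ is a pencil.
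\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(a) By \eqref{four}, the non-zero members of each space in \eqref{list} are multiples of polynomials \eqref{Fmn}. So these spaces are pencils. By Lemmas \ref{lem:closed} and \ref{lem:descent}, and induction on the degree starting from $F_{0,0}=1$,
\begin{equation}\label{all}
\text{\emph{every solution is a multiple of some $F_{m,n}$.}}
\end{equation}
Lemma \ref{lem:closed} now shows that the list is complete. In a three-dimensional space of solutions, infinitely many pencils would descend from an element of maximal degree, contrary to \eqref{one}.

(b) Choose $p$ so that $\Phi(p)$ has maximal degree. The $N$ spaces $\langle\Phi(p),\partial_{p_j}\Phi(p)\rangle$ are distinct pencils descending from $\Phi(p)$. By \eqref{one}, $N\le2$.

If $N=2$, the two pencils have opposite types, say $+$ for $j=1$. By \eqref{all}, $\Phi(p)$ is a multiple of some $F_{m,n}$. By the proof of Lemma \ref{lem:closed}, $m,n\ge1$ and the first pencil is $\langle F_{m,n},F_{m-2,n}\rangle$. For all but at most one value of $p_1'$, the polynomial $\Phi(p_1',p_2)$ is therefore a multiple of $F_{m,n}+\gamma F_{m-2,n}$ for some $\gamma$. The second pencil at $(p_1',p_2)$ descends from this polynomial and has type $-$. By \eqref{four} and \eqref{one} it is
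\[\langle F_{m,n}+\gamma F_{m-2,n},\;F_{m,n-2}+\gamma F_{m-2,n-2}\rangle.\]
Hence all values of $\Phi$ lie in the stated four-dimensional space.

(c) The left-hand side of \eqref{bil} is a quadratic form in $\gamma_0,\ldots,\gamma_3$, with coefficients polynomial in $x$ and $t$. By \eqref{four} it vanishes on the irreducible quadric $\gamma_0\gamma_3=\gamma_1\gamma_2$, so it equals $(\gamma_0\gamma_3-\gamma_1\gamma_2)W(x,t)$. The four polynomials are linearly independent by Lemma \ref{lem:basic}(a), so $W\ne0$ by part (a).
\end{proof}

\begin{corollary}\label{cor:unique}
For every $n\ge1$, the only monic solution of degree $n(n+1)$ which is even in $x$ and $t$ is $F_n(0)$. The polynomials $P_n$ and $Q_n$ of degree $\frac12n(n+1)$ in $x^2$ and $t^2$ for which \eqref{CD} is a solution for all $\alpha,\beta$ are unique up to sign.
\end{corollary}

\begin{proof}
The polynomial $F_{m,n}$, with $m,n\ge0$, determines $m$ and $n$ by its leading part. We show by induction on $m+n$ that it determines its parameters. By symmetry let $m\ge1$. By \eqref{one}, $F_{m,n}$ determines $F_{m-2,n}$, and hence $a_1,\ldots,a_{m-2}$ and $b_1,\ldots,b_n$. Lemma \ref{lem:basic}(b),(c) then determines $a_{m-1}$ and $a_m$. The first statement follows from \eqref{all} and Lemma \ref{lem:basic}(d).

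For the second, suppose that $P,Q$ is such a pair. The polynomials $xQ\pm\ii tP$ span, with $F_{n+1}$, two distinct pencils descending from $F_{n+1}$. So in some order they are $\gamma\Theta_n$ and $\gamma'\overline{\Theta}_n$. The reflection $t\mapsto-t$ gives $\gamma=\gamma'$, and Theorem \ref{thm:class}(c) gives $\gamma\gamma'=1$.
\end{proof}

\begin{remark}
If $F$ and $G$ have real coefficients in $x$ and $t$, then $\phi_y/\phi_x$ is purely imaginary and cannot tend to $\pm1$. So the sum of two linearly independent real solutions is never a solution. This explains why complex polynomials appear in the decomposition of the real polynomial \eqref{CD}.
\end{remark}

\section{Rational solutions of the Kadomtsev-Petviashvili I equation}\label{sec4}
Rogue waves of the NLS equation \eqref{nls} give solutions of the KPI equation
\begin{equation}\label{kp}
(V_\tau+6VV_\xi+V_{\xi\xi\xi})_\xi=3V_{\eta\eta},
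\end{equation}
as shown by Dubard and Matveev \cite{DM}, and so do those of the Boussinesq equation. Clarkson and Dowie \cite[\S4.4]{CD} joined the two at second order by a polynomial depending on a parameter $\mu$. With $x=\xi-3\tau$ and $t=\eta$, the bilinear form of \eqref{kp} is \eqref{kpbil}. Since \S\ref{sec2} applies to every $\kappa$, Lemmas \ref{lem:basic} and \ref{lem:kp} and Theorem \ref{thm:rec} give the following result.

\begin{theorem}
For every $\kappa$, $a$ and $n\ge1$, the function $V=2\partial_\xi^2\ln F_n(a)$ is a real, nonsingular rational solution of \eqref{kp}, and the polynomials satisfy the recurrence relation \eqref{rec}. The combination \eqref{gen}, and each of its four constituents, satisfies \eqref{kpbil}.
\end{theorem}

To compare these with known solutions, apply Lemma \ref{lem:shift} $n$ times and use $E_-(-w)=-\overline{E}_+(w)$, where the bar acts on the coefficients. This gives the Gram determinant
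\begin{equation}\label{gram}
c_n^2F_n(a+n\omega)=\pm\det_{1\le i,j\le n}\left([z^{2i-1}w^{2j-1}]\,\frac{\sqrt{\kappa'(z)\kappa'(w)}}{\kappa(z)+\kappa(w)}\,\e^{E_+(z)+\overline{E}_+(w)}\right).
\end{equation}
So the solutions themselves are higher-order lumps of the kind studied in \cite{CZ,YYlump}. For $\kappa=\kappa^{\rm bq}$ they are Boussinesq rogue waves, and the even one corresponds to $a=-n\omega$ in \eqref{gram}.

Now take
\[\kappa^{\rm nls}(z)=\frac{1+z}{2(1-z)}=\tfrac12\e^\theta.\]
Here $\theta$ is an odd function of $z$, so the odd Taylor coefficients in $z$ and in $\theta$ are related by a triangular matrix. Thus \eqref{gram} is, up to normalisation, the determinant of Ohta and Yang \cite{OY} for the denominator of an NLS rogue wave. In this case $B(\kappa(z))=z$, so $\omega=0$ and \eqref{rec} reduces to Conte's recurrence relation for the denominators \cite{Conte}.

The choice
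\[\kappa=\tfrac34(1-\mu)\kappa^{\rm bq}+\tfrac14(1+3\mu)\kappa^{\rm nls}\]
therefore joins the two families at every order, with $\mu=-\frac13$ for the Boussinesq equation and $\mu=1$ for the NLS equation. At second order it gives \eqref{F2}. This is a closed form of the polynomial in \cite[\S4.4]{CD}, once two misprints there, in the coefficients of $\tau^4$ and $\beta\xi$, are corrected.

\section{Discussion}\label{sec5}
The four-term structure observed by Clarkson and Dowie holds at all orders and for all parameter values. It arises because $\lambda(k)=4k^3-3k$ has two critical points $k=\pm\frac12$, each of which supplies one parameter that enters the polynomial linearly. Theorem \ref{thm:class} shows that polynomial solutions admit no further superposition of this kind. The restriction to polynomials is essential, since Hirota's $N$-soliton formula has $2^N$ terms and is linear in each of $N$ parameters.

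We have not classified the pencils of the bilinear KPI equation \eqref{kpbil}, where the spectral parameter is no longer confined to two values. Nor have we addressed the numerical observation in \cite{CD} that the even solution of order $n$ has $n$ local maxima.

\end{document}
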